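\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dx}{\partial_x}
\newcommand{\nh}{\nabla_h}
\newcommand{\dvh}{\operatorname{div}_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\grav}{\mathfrak g}
\newcommand{\Tk}{\mathcal T_k}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Global Weak Solutions to the Compressible Primitive Equations with Nonlinear Degenerate Viscosities, and Their Breakdown under Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional compressible primitive equations with degenerate viscosities obeying the Bresch--Desjardins relation. Without gravity, we construct global weak solutions for all data of finite energy and entropy, every $\gamma\ge1$, and a class of viscosities containing $\rho^\alpha$, $\frac12\le\alpha<2$. For $\alpha>1$ the vertical momentum flux is a principal value. Liu and Titi had treated $\alpha=1$, $\gamma>1$, for more integrable data. With gravity and $\alpha=1$, existence persists for $\gamma=1$ and fails for $\gamma\ge2$. For $1<\gamma<2$, smooth solutions break down in finite time, and existence fails among flows depending on one horizontal variable.
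\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The compressible primitive equations}

This paper is concerned with the system
\begin{equation}\tag{CPE}\label{CPE}
\begin{cases}
\dt\rho+\dvh(\rho v)+\dz(\rho w)=0,\\
\dt(\rho v)+\dvh(\rho v\otimes v)+\dz(\rho wv)+\nh P(\rho)=\dvh\mathbb S+\dz\bigl(a\,h(\rho)\dz v\bigr),\\
\dz P(\rho)=-\grav\rho
\end{cases}
\end{equation}
in $\Omega=\Omega_h\times(0,1)$, $\Omega_h=\mathbb R^2/\mathbb Z^2$, with $\dz v=0$ and $w=0$ at $z=0,1$. The unknowns are the density $\rho$, the horizontal velocity $v\in\mathbb R^2$ and the vertical velocity $w$. The subscript $h$ refers to the horizontal variable $x=(x_1,x_2)$. The pressure is $P(\rho)=\rho^\gamma$ with $\gamma\ge1$, and $\grav\ge0$ is the gravity. The horizontal stress is
\[
\mathbb S=h(\rho)\mathcal D(v)+g(\rho)\dvh v\,\mathbb I,\qquad g(\rho)=\rho h'(\rho)-h(\rho),
\]
where $\mathcal D(v)$ is the symmetric part of $\nh v$. The formula for $g$ is the relation of Bresch and Desjardins \cite{BD}. The coefficient $a=a(z)$ is smooth and positive on $[0,1]$. It equals $1$ in the usual model, and the extra generality is used to treat gravity.

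The mathematical study of the primitive equations began with Lions, Temam and Wang \cite{LTW}, and Cao and Titi \cite{CT} proved global regularity in the incompressible case. For \eqref{CPE} with $\gamma=1$, Ersoy, Ngom and Sy \cite{ENS} removed the gravity by a change of variables and proved the stability of weak solutions. Wang, Dou and Jiu \cite{WDJ} then constructed such solutions with a damping term, and remarked that it can be dropped. The work closest to ours is that of Liu and Titi \cite{LT}. They obtained global weak solutions for $\grav=0$, $h(\rho)=\rho$ and $\gamma>1$, assuming that $\rho_0|v_0|^{2+\varpi}\in L^1$ for some $\varpi>0$.

For constant viscosities and no gravity, Hieber and Mucha \cite{HM} recently constructed weak solutions when $\gamma>2$, and Hieber, Jiu, Ma and Z\"ochling \cite{HJMZ} proved global regularity in two dimensions. The case of gravity with $\gamma>1$ has remained open. Ba, Ersoy and Ngom \cite{BEN} showed that the direct Bresch--Desjardins computation does not close there, and stressed that this is not an impossibility theorem.

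For the compressible Navier--Stokes equations with degenerate viscosities, weak solutions are due to Vasseur and Yu \cite{VY} and Li and Xin \cite{LX}, building on the estimate of Mellet and Vasseur \cite{MV}. Lacroix-Violet and Vasseur \cite{LV} introduced renormalization in the velocity, and Bresch, Vasseur and Yu \cite{BVY} extended it to nonlinear viscosities.

We have two aims. The first is to extend the theorem of \cite{LT} to nonlinear viscosities, to $\gamma=1$, and to data with no extra integrability. If $\mathcal D^0$ is the trace-free part of $\mathcal D$, then
\begin{equation}\label{diss}
\mathbb S:\nh v=h|\mathcal D^0(v)|^2+\bigl(\rho h'-\tfrac12h\bigr)(\dvh v)^2 .
\end{equation}
So $h=\rho^\alpha$ is dissipative exactly when $\alpha\ge\frac12$. We reach the endpoint, where the bulk viscosity vanishes, by a weighted Korn inequality. Our construction applies the Galerkin method to the effective velocity, as J\"ungel \cite{J} did for quantum fluids. The scheme satisfies the $\kappa$-entropy identity of Bresch, Desjardins and Zatorska \cite{BDZ} exactly, so it needs no capillarity, cold pressure or hyperviscosity. We then pass to the limit by the renormalization of \cite{LV}.

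The second aim is to decide whether the theorem survives gravity. It does for $\gamma=1$. For $\gamma>1$ there are two obstructions. If $\gamma\ge2$, the gas can detach from the upper wall, and $\nh\sqrt\rho$ then leaves $L^2$. If $1<\gamma<2$, a vertical shear makes the mass flux of a column a nonlinear function of its mass. The mass then steepens as in the Burgers equation, despite the viscosity.

Section \ref{sec:app} introduces the approximating problem, Section \ref{sec:est} proves the uniform estimates, and Section \ref{sec:ex} constructs the approximating solutions. Section \ref{sec:cpt} passes to the limit, and Section \ref{sec:grav} treats gravity.

\subsection{Preliminaries and the main theorems}

We write $\|\cdot\|_{L^p}$ and $|\cdot|_{L^p}$ for the norms on $\Omega$ and $\Omega_h$. Unless a domain is shown, $\int$ is taken over $\Omega$ and $\iint$ over $Q_T=\Omega\times(0,T)$. We put $\overline f=\int_0^1f\,dz$ and $\nabla=(\nh,\dz)$. The $2\times3$ matrix $\Sigma$ and the dissipation $\mathcal Q$ are
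\[
\Sigma=\bigl(\mathbb S-P\,\mathbb I,\ ah\,\dz v\bigr),\qquad \mathcal Q=\mathbb S:\nh v+ah|\dz v|^2 .
\]
Let $\Pi(\rho)=\rho^\gamma/(\gamma-1)$ if $\gamma>1$, and $\Pi(\rho)=\rho\log\rho+1$ if $\gamma=1$.

We assume that $h$ is smooth and positive on $(0,\infty)$, that $h(0)=0$, and that for some $A\ge1$
\begin{gather}
\tfrac12h\le\rho h'\le Ah,\qquad \lim_{\rho\to0}\rho^2/h(\rho)=0,\label{H1}\\
\inf_{\rho>0}\rho h'/h>\tfrac12\quad\text{or}\quad\inf_{\rho>0}h/\sqrt\rho>0.\label{H2}
\end{gather}
These conditions hold for $h=\rho^\alpha$ with $\frac12\le\alpha<2$. By \eqref{H1}, $|g|\le Ah$ and $h/\sqrt\rho$ is nondecreasing. Moreover $h$, $\rho^2/h$ and $P^2/h$ are continuous on $[0,\infty)$, vanish at $0$, and grow at most polynomially. Set
\[
G(\rho)=\int_1^\rho\frac{h'(s)}{\sqrt s}\,ds,\qquad
\Lambda(\rho)=\int_0^\rho\Bigl(\frac{P'(s)h'(s)}{s}\Bigr)^{1/2}ds .
\]
For $h=\rho$ we have $G=2(\sqrt\rho-1)$, and $\Lambda$ is a multiple of $\rho^{\gamma/2}$. Two standard lemmas will be needed.

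\begin{lm}[De Giorgi]\label{lm:DG}
Let $\tau\le T$, and let $y$ satisfy
\[
\dt y-\dvh(d\,\nh y)\le\dvh f_1+|f_2|^2
\]
classically on $\Omega_h\times[0,\tau]$, with $d\ge d_0>0$. Then $\sup y$ is bounded above in terms of $d_0$, $T$, $\sup y(\cdot,0)$ and the space-time $L^5$ norms of $f_1,f_2$.
\end{lm}
\begin{proof}
For $k\ge k_0=\sup y(\cdot,0)$, let $\mu(k)$ be the space-time measure of $\{y>k\}$, and let $Y$ be the space-time $L^4$ norm of $(y-k)_+$. Testing with $(y-k)_+$ and using Ladyzhenskaya's inequality gives
\[
Y^2\le C\mu(k)^{3/5}+CY\mu(k)^{7/20}.
\]
Hence $Y\le C\mu(k)^{3/10}$, and $\mu(l)\le C(l-k)^{-4}\mu(k)^{6/5}$ for $l>k$. By Stampacchia's iteration \cite[Chapter II, Appendix B]{KS}, $\mu(k_0+D)=0$ for a $D$ depending only on $C$ and $T$.
\end{proof}

\begin{lm}\label{lm:rho}
Let $M\ge1$. The functions $\rho\ge0$ on $\Omega_h$ with $M^{-1}\le|\rho|_{L^1}\le M$, $G(\rho)\in H^1$ and $|\nh G(\rho)|_{L^2}\le M$ form a precompact subset of every $L^p$, $p<\infty$. On this set $G(\rho)$ is bounded in $H^1$.
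\end{lm}
\begin{proof}
We have $G'(s)\ge c/s$ for $s\ge1$. The function $(\log(\rho/2M))_+$ vanishes on at least half of $\Omega_h$, so it is bounded in $H^1$. Trudinger's inequality bounds $\rho$ in every $L^p$. It follows that $\{1/(2M)\le\rho\le C\}$ has measure at least $c>0$, and Poincar\'e's inequality bounds $G(\rho)$ in $H^1$. Rellich's theorem for $G(\rho)$ and the $L^p$ bounds give the compactness.
\end{proof}

We truncate velocities by $\Tk(v)=v\,(1+|v|^2/k^2)^{-1/2}$. This map is bounded and injective, $|\Tk(v)|\le|v|$, $|\Tk'|\le1$, and $|\Tk''|\le C/k$.

\begin{df}[Weak solutions]\label{df:weak}
A triple $(\rho,v,w)$ with $\rho\ge0$ is a weak solution of \eqref{CPE} on $(0,T)$ with data $(\rho_0,v_0)$ if the following conditions hold.

\textup{(i)} The functions $\rho,\Pi(\rho),h(\rho),\rho^2/h(\rho)$ lie in $L^\infty(0,T;L^1(\Omega))$, and
\[
G(\rho),\ \nh G(\rho),\ \sqrt\rho\,v\in L^\infty(0,T;L^2(\Omega)),\qquad \sqrt h\,\nabla v,\ \sqrt h\,w\in L^2(Q_T).
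\]
Here $v$, $w$ and $\nabla v$ are zero on $\{\rho=0\}$. On $\{\rho>0\}$, the field $\nabla v$ is determined by
\begin{equation}\label{grad}
\nabla(\chi(\rho)v)=\chi(\rho)\nabla v+v\otimes\nabla\chi(\rho)\quad\text{in }\mathcal D',\qquad\chi\in C_c^1((0,\infty)).
\end{equation}

\textup{(ii)} The hydrostatic equation holds in $\mathcal D'$. For all scalar $\psi$ and vector $\varphi$ in $C_c^\infty(\overline\Omega\times[0,T))$,
\begin{gather}
\int\rho_0\psi|_{t=0}+\iint\rho\,(\dt\psi+v\cdot\nh\psi+w\dz\psi)=0,\label{mass}\\
\begin{split}
\int\rho_0v_0\cdot\varphi|_{t=0}&+\iint\bigl(\rho v\cdot\dt\varphi+\rho v\otimes v:\nh\varphi-\Sigma:\nabla\varphi\bigr)\\
&+\lim_{k\to\infty}\iint\rho w\,\Tk(v)\cdot\dz\varphi=0.
\end{split}\label{mom}
\end{gather}

\textup{(iii)} Let $\mathcal E=\int(\frac12\rho|v|^2+\Pi(\rho)+\grav z\rho)$, and let $\mathcal E_0$ be its value on the data. For $0\le\theta\in C_c^\infty([0,T))$,
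\begin{equation}\label{energy}
-\int_0^T\theta'\mathcal E\,dt+\iint\theta\mathcal Q\le\theta(0)\mathcal E_0 .
\end{equation}
\end{df}

If $\rho wv\in L^1$, which is automatic for $h=\rho$, the last term of \eqref{mom} is the ordinary integral of $\rho wv\cdot\dz\varphi$. By dominated convergence, \eqref{grad} also gives the usual identity $h\nh v=\nh(hv)-\sqrt\rho\,v\otimes\nh G(\rho)$. Unlike in \cite{LT}, the energy inequality includes the initial time.

\begin{thm}\label{thm:A}
Let $\grav=0$ and $\gamma\ge1$, and assume \eqref{H1}, \eqref{H2}. Let $\rho_0=\rho_0(x)\ge0$, $\rho_0\not\equiv0$, and suppose that
\begin{equation}\label{data}
G(\rho_0)\in H^1(\Omega_h),\qquad\sqrt{\rho_0}\,v_0\in L^2(\Omega).
\end{equation}
Then there is a triple $(\rho,v,w)$ that is a weak solution on every interval $(0,T)$ and satisfies
\begin{equation}\label{ent}
\begin{split}
&\operatorname*{ess\,sup}_{t>0}\int\bigl(\rho|v|^2+|\nh G(\rho)|^2+\Pi(\rho)\bigr)\\
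&\qquad+\int_0^\infty\!\!\int\bigl(h|\nabla v|^2+h|\dz w|^2+|\nh\Lambda(\rho)|^2\bigr)\le C .
\end{split}
\end{equation}
The constant depends only on $h,a,\gamma$, the mass and the norms in \eqref{data}. Moreover:

\textup{(a)} If $h(\rho)\ge c\rho$ on $(0,1)$, then $\rho wv\in L^1(Q_T)$, so the momentum equation holds in the ordinary weak sense. This covers $h=\rho^\alpha$ for $\frac12\le\alpha\le1$.

\textup{(b)} If $\gamma>1$ and $\rho_0|v_0|^2\log(e+|v_0|^2)\in L^1$, then $\rho|v|^2\log(e+|v|^2)\in L^\infty(0,T;L^1)$.

\textup{(c)} If the data do not depend on $x_2$, the solution can be chosen not to depend on $x_2$.
\end{thm}

The main theorem of \cite{LT} is contained in the case $h=\rho$, $a=1$, $\gamma>1$. For the next statement, call data \emph{regular} if they are smooth on $\overline\Omega$, $\rho_0>0$, $\dz P(\rho_0)=-\grav\rho_0$, and $\dz v_0=0$ at $z=0,1$.

\begin{thm}\label{thm:B}
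Let $\grav>0$, $h(\rho)=\rho$ and $a=1$.

\textup{(a)} Let $\gamma=1$. A global weak solution exists whenever $\dz\rho_0=-\grav\rho_0$ and $\sqrt{\rho_0}$, $\nh\sqrt{\rho_0}$, $\sqrt{\rho_0}\,v_0$ lie in $L^2(\Omega)$.

\textup{(b)} Let $\gamma\ge2$ and $T>0$. There are regular data with no weak solution on $(0,T)$.

\textup{(c)} Let $1<\gamma<2$ and $T>0$. There are regular data, independent of $x_2$, with no weak solution on $(0,T)$ that is independent of $x_2$. These data have no smooth solution with positive density on $\overline\Omega\times[0,T]$, symmetric or not.
\end{thm}

Three questions are left open. For $1<\alpha<2$ we do not know whether $\rho wv$ is absolutely integrable near vacuum, and $\alpha\ge2$ is not treated. Theorem \ref{thm:B}(c) does not exclude nonsmooth weak solutions that break the symmetry of the data. Finally, Theorem \ref{thm:B} says nothing about larger solution classes that allow jumps of the density or a free surface.

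\section{The approximating problem}\label{sec:app}

In Sections \ref{sec:app}--\ref{sec:cpt} we take $\grav=0$, so that $\rho=\rho(x,t)$. Let
\[
h_\eps(\rho)=h(\rho)+\eps\rho,\qquad 0<\eps<1 .
\]
This leaves $g$ unchanged, preserves \eqref{H1} and \eqref{H2} uniformly in $\eps$, and gives $h_\eps'\ge\eps$.

Truncate $G(\rho_0)$ to $[G(\delta),G(1/\delta)]$, mollify, and apply $G^{-1}$. Letting $\delta\to0$ slowly enough, we obtain smooth $\rho_{0,\eps}>0$ along a sequence $\eps\to0$ with
\[
G(\rho_{0,\eps})\to G(\rho_0)\ \text{in }H^1,\qquad\eps\nh\sqrt{\rho_{0,\eps}}\to0\ \text{in }L^2 .
\]
By Trudinger's inequality, $\rho_{0,\eps}\to\rho_0$ in every $L^p$, $p<\infty$. Choose smooth $v_{0,\eps}$ with $\sqrt{\rho_{0,\eps}}\,v_{0,\eps}\to\sqrt{\rho_0}\,v_0$ in $L^2$ and almost everywhere.

\begin{prop}[Approximating solutions]\label{pr:app}
For each $\eps$ there are $(\rho,v,w)$ and $F$ on $\Omega\times(0,\infty)$ with the following properties.

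\textup{(a)} On every $Q_T$, the functions $\rho$ and $1/\rho$ are bounded, $\dt\rho\in L^2$, and $\nh\rho,v\in L^4$. Also $w=0$ at $z=0,1$.

\textup{(b)} Equations \eqref{mass} and \eqref{mom} hold with viscosity $h_\eps$ and data $(\rho_{0,\eps},v_{0,\eps})$, the right side of \eqref{mom} being replaced by $\iint F\cdot\varphi$.

\textup{(c)} The bound \eqref{ent} holds with the weight $h$ replaced by $h_\eps$, and $\|F\|_{L^{6/5}(\Omega\times(0,\infty))}\le C\eps^{1/6}$. The constants do not depend on $\eps$.
\end{prop}

The proof occupies Sections \ref{sec:est} and \ref{sec:ex}. There $h$ stands for $h_\eps$, also inside $\mathbb S$, $\Sigma$ and $\mathcal Q$, and $\phi'(\rho)=h_\eps'(\rho)/\rho$. The functions $G$ and $\Lambda$ keep their meaning. Note that $\sqrt\rho\,|\nh\phi(\rho)|\ge|\nh G(\rho)|$.

Let $X_n$ be the space of $\mathbb R^2$-valued combinations of $e^{2\pi ik\cdot x}\cos(\pi lz)$ with $|k|,l\le n$, and let $\pi_n$ be the $L^2$ projection onto it. We look for $u(t)\in X_n$ and $\rho>0$ such that
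\begin{gather}
\dt\rho+\dvh(\rho\overline u)=\tfrac12\Delta_hh(\rho),\label{G1}\\
v=u-\tfrac12\nh\phi(\rho),\qquad\rho w=-\int_0^z\dvh\bigl(\rho(u-\overline u)\bigr)\,dz',\label{G2}\\
\pi_n\bigl(\mathcal R+\eps|u|^4u\bigr)=0,\label{G3}
\end{gather}
where
\[
\mathcal R=\dt(\rho v)+\dvh(\rho v\otimes v)+\dz(\rho wv)-\operatorname{div}\Sigma .
\]
The initial values are $\rho_{0,\eps}$ and $\pi_n(v_{0,\eps}+\frac12\nh\phi(\rho_{0,\eps}))$. Since $\rho\nh\phi=\nh h$, equations \eqref{G1} and \eqref{G2} imply the exact continuity equation of \eqref{CPE} and both boundary conditions.

\section{Uniform estimates}\label{sec:est}

\begin{prop}\label{pr:est}
Let $n$ be large, depending on $\eps$. On its interval of existence, a solution of \eqref{G1}--\eqref{G3} satisfies \eqref{ent} with the weight $h_\eps$, and
\[
\sup_t\int\rho|u|^2+\eps\iint|u|^6\le C .
\]
The constants are independent of $n$, $\eps$ and the interval.
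\end{prop}

\subsection{The energy and the Bresch--Desjardins entropy}

Multiplying $\mathcal R$ by $v$ and using the continuity equation gives
\begin{equation}\label{E0}
\frac d{dt}\int\Bigl(\frac12\rho|v|^2+\Pi\Bigr)+\int\mathcal Q=\int\mathcal R\cdot v .
\end{equation}
Write $D_t=\dt+v\cdot\nh+w\dz$. Then $D_t\phi=-h'(\dvh v+\dz w)$. Differentiating in $x_i$, multiplying by $\rho$ and using $g=\rho h'-h$, we find
\[
\rho D_t\partial_i\phi=-\sum_{j=1}^2\partial_j(h\,\partial_iv_j)-\partial_i(g\dvh v)-\rho\,\partial_i(h'\dz w).
\]
Let $\mathcal A(v)$ be the antisymmetric part of $\nh v$. The field $\hat v=v+\nh\phi$ therefore solves
\[
\rho D_t\hat v+\nh P=\dvh(h\mathcal A(v))+\dz(ah\dz v)-\rho\nh(h'\dz w)+\mathcal R .
\]
We test this equation with $\hat v$. The expression $\dvh(\rho\hat v)+\rho\dz w=\Delta_hh-\dt\rho$ does not depend on $z$, and $\dz w$ has zero vertical mean. Hence, as in \cite{ENS,LT},
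\[
-\int\rho\hat v\cdot\nh(h'\dz w)=\int h'\dz w\,\dvh(\rho\hat v)=-\int\rho h'|\dz w|^2 .
\]
Since $\nh^2\phi$ is symmetric and $\dz\nh\phi=0$, we obtain
\begin{equation}\label{E1}
\begin{split}
\frac d{dt}\int\Bigl(\frac12\rho|\hat v|^2+\Pi\Bigr)
+\int\Bigl(&h|\mathcal A(v)|^2+ah|\dz v|^2\\
&+\rho h'|\dz w|^2+P'\phi'|\nh\rho|^2\Bigr)=\int\mathcal R\cdot\hat v .
\end{split}
\end{equation}
Now $\frac12(v+\hat v)=u$ belongs to $X_n$. By \eqref{G3}, the average of the right sides of \eqref{E0} and \eqref{E1} is $-\eps\int|u|^6$. For large $n$ the initial value of $\int(\frac14\rho|v|^2+\frac14\rho|\hat v|^2+\Pi)$ is bounded independently of $\eps$. In view of \eqref{diss}, this proves Proposition \ref{pr:est}, except for the bound on $\iint h(\dvh v)^2$. Under the first alternative in \eqref{H2}, that bound also follows from \eqref{diss}.

\subsection{The case of vanishing bulk viscosity}

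Assume the second alternative in \eqref{H2}. Then $G'(s)\ge c/s$ for all $s>0$. So $f=\log h(\rho)$ satisfies
\[
|\nh f|_{L^2}\le A|\nh\log\rho|_{L^2}\le C .
\]
Trudinger's inequality is scale invariant in the plane. It bounds the mean of $e^{|f-f_S|}$ over every square $S$ of side at most $1$, where $f_S$ is the mean of $f$. Larger squares are controlled by periodicity. Thus $h(\rho(\cdot,t))$ is a Muckenhoupt $A_2$ weight on $\mathbb R^2$, with a uniform constant.

A Calder\'on--Zygmund operator is bounded on $L^2(\omega)$ for $\omega\in A_2$, with norm controlled by the $A_2$ constant \cite{CF}. Identify a compactly supported field $V$ with $V_1+iV_2$. Then $|\bar\partial V|$ is a fixed multiple of $|\mathcal D^0(V)|$, and $\partial V$ is the Beurling transform of $\bar\partial V$. Hence
\[
\int_{\mathbb R^2}h|\nh V|^2\le C\int_{\mathbb R^2}h|\mathcal D^0(V)|^2 .
\]
Take $V=\eta(x/L)v(x,z,t)$ with a cutoff $\eta$, divide by $L^2$, and let $L\to\infty$. This gives $\int h|\nh v|^2\le C\int h|\mathcal D^0(v)|^2$ and completes the proof of Proposition \ref{pr:est}.

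\section{The existence of the approximating solutions}\label{sec:ex}

In this section constants may depend on $\eps$ and $T$.

\subsection{Global solvability of the Galerkin system}

Given $u\in C([0,\tau];X_n)$, the comparison principle bounds solutions of \eqref{G1} above and away from zero, so the equation is uniformly parabolic. The classical theory \cite{LSU}, applied also to the $x$-derivatives of the equation, gives a unique solution. It is smooth in $x$ and $C^1$ in $t$, with bounds depending on $\sup_t\|u\|_{X_n}$, and it depends continuously on $u$.

Use $\rho v=\rho u-\frac12\nh h(\rho)$ and eliminate $\dt h(\rho)$ by \eqref{G1}. Then \eqref{G3} becomes
\[
\frac d{dt}\pi_n(\rho u)=\mathcal N(\rho,u),
\]
where $\mathcal N$ is continuous and involves only spatial derivatives. The map $\psi\mapsto\pi_n(\rho\psi)$ is invertible on $X_n$. Integrating in time and inverting it defines a continuous map of $u$. For $\tau\le1$, its values on the unit ball about the initial value are uniformly Lipschitz in $t$. Schauder's theorem gives a solution for small $\tau$, which continues as long as $u$ stays bounded in $X_n$.

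We next bound the density independently of $n$. By Proposition \ref{pr:est} and Lemma \ref{lm:rho}, $\overline u$ is bounded in $L^6$ and $\rho\overline u$ in $L^5$, in space-time. With $d=\frac12h'(\rho)\ge\eps/2$ and $y=-\log\rho$, equation \eqref{G1} gives
\begin{align*}
\dt\rho-\dvh(d\nh\rho)&=-\dvh(\rho\overline u),\\
\dt y-\dvh(d\nh y)&=\dvh\overline u-\overline u\cdot\nh y-d|\nh y|^2\le\dvh\overline u+\frac{|\overline u|^2}{2\eps}.
\end{align*}
Lemma \ref{lm:DG} yields $C^{-1}\le\rho\le C$. In particular $\|u\|_{L^2}$ stays bounded, and the solution $(\rho_n,u_n)$ is global.

\subsection{The limit $n\to\infty$}

The fields $v_n$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The two-dimensional Ladyzhenskaya inequality bounds $\overline v_n$ in $L^4(Q_T)$. Since $\nh\phi(\rho_n)=2(\overline u_n-\overline v_n)$, both $\nh\rho_n$ and $v_n$ are bounded in $L^4(Q_T)$. Consequently $\dt\rho_n=-\dvh(\rho_n\overline v_n)$ is bounded in $L^2(Q_T)$, and $\rho_nv_n$ is bounded in $L^2(0,T;H^1)$. A subsequence of $\rho_n$ converges in $C([0,T];L^2)$.

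For fixed $j$, equation \eqref{G3} bounds $\pi_j(\rho_nv_n)$ in $W^{1,1}(0,T;X_j)$. The remainder $(1-\pi_j)(\rho_nv_n)$ is $O(1/j)$ in $L^2(Q_T)$, uniformly in $n$. So $\rho_nv_n$, and then $v_n$, converges strongly in $L^2(Q_T)$ along a subsequence. We may also assume that $\nabla v_n$, $w_n$ and $\dz w_n$ converge weakly in $L^2$, and that
\[
\eps|u_n|^4u_n\rightharpoonup F\ \text{ in }L^{6/5},\qquad\|F\|_{L^{6/5}}\le C\eps^{1/6},
\]
with $C$ independent of $\eps$ and $T$. There is no need to identify $F$.

These convergences suffice to pass to the limit for test functions with values in $X_j$. The union of the $X_j$ is dense in $W^{1,4}(\Omega)$, and $\rho wv\in L^{4/3}$, so all test functions are admissible. Lower semicontinuity and a diagonal argument in $T$ finish the proof of Proposition \ref{pr:app}.

If the data do not depend on $x_2$, we use only the modes independent of $x_2$. Then $\mathcal R+\eps|u|^4u$ is automatically orthogonal to the other modes, and the whole construction is independent of $x_2$.

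\subsection{The renormalized momentum equation}

\begin{prop}\label{pr:ren}
Let $\beta\in C^2(\mathbb R^2)$ be bounded together with its first two derivatives. The approximating solutions satisfy, for $\psi\in C_c^\infty(\overline\Omega\times[0,T))$,
\begin{equation}\label{ren}
\begin{split}
&\int\rho_{0,\eps}\beta(v_{0,\eps})\psi|_{t=0}+\iint\rho\beta(v)(\dt\psi+v\cdot\nh\psi+w\dz\psi)-\iint\partial_i\beta(v)\Sigma_{ij}\partial_j\psi\\
&\qquad=\iint\bigl(\partial_{il}\beta(v)\,\partial_jv_l\,\Sigma_{ij}+\partial_i\beta(v)F_i\bigr)\psi ,
\end{split}
\end{equation}
with summation over $i,l\le2$ and $j\le3$.
\end{prop}
\begin{proof}
The functions $\rho^{\pm1}$ are bounded and lie in $H^1(\Omega_h\times(0,T))$. Approximate them by smooth functions, boundedly, almost everywhere and in $H^1$. Since $v\in L^4$, this shows that $\varphi/\rho$ is an admissible test function in the momentum equation. The continuity equation holds almost everywhere, and we obtain
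\[
\dt v=\operatorname{div}(\Sigma/\rho)+f,\qquad f=-v\cdot\nh v-w\dz v-\Sigma\nabla(1/\rho)-F/\rho\in L^1(Q_T).
\]
This holds with initial value $v_{0,\eps}$, against test functions that need not vanish at $z=0,1$.

Extend the last column of $\Sigma/\rho$ oddly in $z$, and $v$, $f$ and the other columns evenly. The equation then holds on $\Omega_h\times(\mathbb R/2\mathbb Z)$. Mollify it in space. The mollified field $v^\delta$ is absolutely continuous in time, so the chain rule applies to $\beta(v^\delta)$. Along a subsequence, $\beta'(v^\delta)\to\beta'(v)$ boundedly almost everywhere and in $L^2(0,T;H^1)$. Therefore
\[
\dt\beta(v)=\partial_j\bigl(\partial_i\beta(v)\Sigma_{ij}/\rho\bigr)-\partial_{il}\beta(v)\,\partial_jv_l\,\Sigma_{ij}/\rho+\partial_i\beta(v)f_i
\]
in the same weak sense. Testing with $\rho\psi$ and using the continuity equation gives \eqref{ren}.
\end{proof}

\section{Compactness and existence of weak solutions}\label{sec:cpt}

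We restore the index $\eps$ and write $h_\eps$ for $h_\eps(\rho_\eps)$. Constants no longer depend on $\eps$, and convergence is along subsequences. By Lemma \ref{lm:rho}, $\rho_\eps$ is bounded in $L^\infty(0,\infty;L^p)$ for all $p<\infty$. Proposition \ref{pr:app} then gives
\begin{equation}\label{L1}
\iint h_\eps|w_\eps|^2\le C,\qquad
\iint|\Sigma_\eps||\nabla v_\eps|\le C\iint\Bigl(h_\eps|\nabla v_\eps|^2+\frac{P(\rho_\eps)^2}{h(\rho_\eps)}\Bigr)\le C_T .
\end{equation}

\subsection{Strong convergences}

The functions $\rho_\eps(t)$ stay in a compact subset of $L^p$, by Lemma \ref{lm:rho}. They are uniformly Lipschitz in time with values in $(W^{1,\infty})^*$, by \eqref{mass}. Hence $\rho_\eps\to\rho$ in $C([0,T];L^p)$ for all $p<\infty$, and almost everywhere.

Consider next $q_\eps=\rho_\eps\mathcal T_1(v_\eps)$. By \eqref{ren} and \eqref{L1}, $\pi_jq_\eps$ is bounded in $W^{1,1}(0,T;X_j)$. For $\chi\in C_c^1((0,\infty))$, the product $\chi(\rho_\eps)q_\eps$ is bounded in $L^2(0,T;H^1)$. If $0\le\chi\le1$ and $\chi=1$ on a large enough interval, then $(1-\chi(\rho_\eps))q_\eps$ is uniformly small in $L^2(Q_T)$. So $(1-\pi_j)q_\eps\to0$ in $L^2(Q_T)$ as $j\to\infty$, uniformly in $\eps$, and $q_\eps$ is precompact in $L^2(Q_T)$.

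It follows that $\mathcal T_1(v_\eps)$ converges almost everywhere on $\{\rho>0\}$. Fatou's lemma for $\rho_\eps|v_\eps|^2$ shows that the limit lies in the open unit disc. Thus
\[
v_\eps\to v\quad\text{almost everywhere on }\{\rho>0\}.
\]
We set $v=0$ on $\{\rho=0\}$. Then $\sqrt\rho\,v\in L^\infty(0,\infty;L^2)$, and Vitali's theorem gives $\rho_\eps v_\eps\to\rho v$ in $L^1(Q_T)$.

Let $\beta$ be bounded and continuous. Each of the functions
\begin{equation}\label{coef}
\rho_\eps,\qquad P(\rho_\eps),\qquad\sqrt{h_\eps},\qquad\frac{g(\rho_\eps)}{\sqrt{h_\eps}},\qquad\frac{\rho_\eps}{\sqrt{h_\eps}},\qquad\frac{P(\rho_\eps)}{\sqrt{h_\eps}}
\end{equation}
converges in every $L^p(Q_T)$, $p<\infty$, to a limit that vanishes on $\{\rho=0\}$. For the last two this uses the limit in \eqref{H1}. Their products with $\beta(v_\eps)$ therefore converge in every $L^p(Q_T)$ as well.

\subsection{Existence of weak solutions}

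Let $\mathbb V$ and $W$ be the weak $L^2$ limits of $\sqrt{h_\eps}\,\nabla v_\eps$ and $\sqrt{h_\eps}\,w_\eps$. On $\{\rho>0\}$ define $\nabla v=\mathbb V/\sqrt{h(\rho)}$ and $w=W/\sqrt{h(\rho)}$. For $\chi\in C_c^1((0,\infty))$,
\[
\nabla\bigl(\chi(\rho_\eps)\Tk(v_\eps)\bigr)=\chi(\rho_\eps)\Tk'(v_\eps)\nabla v_\eps+\Tk(v_\eps)\otimes\nabla\chi(\rho_\eps).
\]
In the last term we may insert a factor $\tilde\chi(\rho_\eps)$, where $\tilde\chi\in C_c((0,\infty))$ equals $1$ on the support of $\chi$. Each term on the right is then a strongly convergent factor times a weakly convergent one in $L^2$. Letting $\eps\to0$ and then $k\to\infty$ gives \eqref{grad}. The remaining bounds in Definition \ref{df:weak}(i), and \eqref{ent}, follow by lower semicontinuity.

By \eqref{coef}, every term on the left of \eqref{ren} passes to the limit. For example,
\[
\rho_\eps w_\eps\beta(v_\eps)=\frac{\rho_\eps}{\sqrt{h_\eps}}\beta(v_\eps)\cdot\sqrt{h_\eps}\,w_\eps\rightharpoonup\rho w\beta(v).
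\]
By \eqref{L1} and the bound on $F_\eps$, the right side of \eqref{ren} is at most $C_T\sup|\beta''|\sup|\psi|+o(1)$ in absolute value.

The choice $\beta=1$ gives \eqref{mass}. Now take for $\beta$ the components of $\Tk$, so that the right side is $O(1/k)$. As $k\to\infty$, all terms on the left except the one containing $w$ converge by dominated convergence. That term therefore has a limit too, and \eqref{mom} holds.

\subsection{Integrability of the vertical momentum flux}

We prove Theorem \ref{thm:A}(a). On $\{\rho\le1\}$ we have $|\rho wv|\le C|\sqrt h\,w||\sqrt\rho\,v|$. On $\{\rho>1\}$ we have $|\rho wv|\le C|\sqrt h\,w||\rho v|$. It suffices to show that, for almost every $(z,t)$,
\begin{equation}\label{high}
|\rho v|_{L^2(\rho>1)}\le CD,\qquad D^2=\int_{\Omega_h}\bigl(\rho|v|^2+h|\nh v|^2\bigr).
\end{equation}
Put $Y_k=|v|_{L^2(\rho>2^k)}$ and $\delta_k=|\nh\log\rho|_{L^2(2^{k-1}<\rho<2^k)}$. Then $Y_0\le D$ and $\sum_{k\ge1}\delta_k^2\le C$. Let $\chi_k$ be smooth, equal to $0$ below $2^{k-1}$ and to $1$ above $2^k$, with $|\chi_k'|\le C2^{-k}$. Identity \eqref{grad} extends to $\chi_k$ by dominated convergence. Apply the embedding $W^{1,1}(\Omega_h)\subset L^2(\Omega_h)$ to $\chi_k(\rho)v$. Since $|\{\rho>2^{k-1}\}|^{1/2}\le C8^{-k}$ by the $L^6$ bound on $\rho$, we get
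\[
4^kY_k\le C\delta_k\,4^{k-1}Y_{k-1}+C2^{-k}D,\qquad k\ge1 .
\]
Because $s\le e^{s^2}$, every product of factors $C\delta_k$ with distinct indices is at most $\exp(C^2\sum\delta_k^2)$. Iteration gives $Y_k\le C4^{-k}D$, and \eqref{high} follows.

\subsection{The energy inequality and the Mellet--Vasseur estimate}

Let $\Psi$ be smooth, with $\Psi(0)=0$ and $\Psi'\ge0$ compactly supported in $[0,\infty)$. In \eqref{ren} take $\beta(v)=\Psi(|v|^2/2)$ and $\psi=\theta(t)\ge0$, so that $\partial_{il}\beta=\Psi'\delta_{il}+\Psi''v_iv_l$.

The term $\Psi'\mathcal Q_\eps$ is a nonnegative quadratic form in $\sqrt{h_\eps}\,\nabla v_\eps$. Its coefficients are bounded and converge almost everywhere on $\{\rho>0\}$. Restricted to that set, its integral is weakly lower semicontinuous. The pressure term converges by \eqref{coef}, and the term with $\Psi''$ is controlled by \eqref{L1}. Hence
\begin{equation}\label{Psi}
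\begin{split}
&-\iint\theta'\rho\,\Psi\bigl(\tfrac{|v|^2}2\bigr)+\iint\theta\,\Psi'\bigl(\tfrac{|v|^2}2\bigr)(\mathcal Q-P\dvh v)\\
&\qquad\le\theta(0)\int\rho_0\Psi\bigl(\tfrac{|v_0|^2}2\bigr)+C_T\sup\theta\,\sup_s|s\Psi''(s)| .
\end{split}
\end{equation}
The approximating solutions also satisfy $\frac d{dt}\int\Pi(\rho_\eps)=-\int P(\rho_\eps)\dvh v_\eps$. This identity passes to the limit by \eqref{coef}.

Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Choose $\Psi'(s)=\zeta(k^{-1}\log(e+s))$, so that $|s\Psi''|\le C/k$. Letting $k\to\infty$ in \eqref{Psi} and adding the identity for $\Pi$ gives \eqref{energy}.

For (b), choose $\Psi'(s)=\log(e+s)\,\zeta(k^{-1}\log(e+s))$, so that $|s\Psi''|\le C$. Let $\theta$ approximate the indicator function of $[0,t]$. The pressure term is at most
\[
C\Bigl(\iint h|\nabla v|^2\Bigr)^{1/2}\Bigl(\iint\frac{P^2}h\log^2(e+|v|^2)\Bigr)^{1/2}.
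\]
Since $\gamma>1$, \eqref{H1} gives $P^2/h\le C\rho^\sigma(1+\rho^{2\gamma})$ for some $\sigma\in(0,1)$. By H\"older's inequality, the last integral is bounded in terms of $\int\rho(1+|v|^2)$ and an $L^p$ norm of $\rho$. Monotone convergence in $k$ proves (b). Part (c) was noted in Section \ref{sec:ex}. The proof of Theorem \ref{thm:A} is complete.

\section{The equations with gravity}\label{sec:grav}

From now on $\grav>0$, $h(\rho)=\rho$ and $a=1$.

\subsection{The isothermal case}

We use the change of variables of \cite{ENS}. Let $y(z)=(1-e^{-\grav z})/(1-e^{-\grav})$. For $\gamma=1$ the hydrostatic equation means that $\rho=m(x,t)\,y'(z)$, so $\rho\,dz=m\,dy$.

In the variable $y$, identities \eqref{mass} and \eqref{mom} become those for $(m,v,y'w)$ without gravity, with $h(m)=m$ and $a=(y')^2$. The two dissipations agree. The two energies differ by a multiple of the conserved mass, because $\log\rho+\grav z=\log m+\log y'(0)$. Since $y'$ is smooth and positive, the regularity classes also correspond. Theorem \ref{thm:B}(a) follows from Theorem \ref{thm:A}, the case $\rho_0\equiv0$ being trivial.

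\subsection{Detachment from the upper wall for $\gamma\ge2$}

For any $\gamma>1$, put $\nu=1/(\gamma-1)$. The nonnegative solutions of the hydrostatic equation are
\[
\rho=R(\xi-\grav z),\qquad R(s)=\Bigl(\frac{\gamma-1}\gamma\,s_+\Bigr)^\nu,\qquad\xi=\xi(x,t)\ge0 .
\]
The column mass $m=\overline\rho$ is a strictly increasing function of $\xi$, so we may write $\rho=r(m,z)$. Let $m_*$ be the mass corresponding to $\xi=\grav$. The density is positive up to the upper wall exactly when $m>m_*$.

\begin{lm}\label{lm:wall}
Let $\gamma\ge2$. If $\rho=r(m,z)$ satisfies $\sqrt\rho,\nh\sqrt\rho\in L^2(\Omega)$ and $\int_{\Omega_h}m>m_*$, then $m\ge m_*$ almost everywhere.
\end{lm}
\begin{proof}
Fix $0<\delta<\grav$ and let $\eta=\min(\max(\xi,\delta),\grav)$. For $z<\delta/\grav$, $\eta$ is a Lipschitz function of $\sqrt{\rho(\cdot,z)}$, so $\eta\in H^1(\Omega_h)$. At almost every point of $\{\delta<\xi<\grav\}$,
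\[
\int_0^1|\nh\sqrt\rho|^2\,dz=c\int_0^{\xi/\grav}(\xi-\grav z)^{\nu-2}|\nh\eta|^2\,dz .
\]
Since $\nu\le1$, this is infinite unless $\nh\eta=0$. Thus $\eta$ is constant. As $\xi>\grav$ on a set of positive measure, $\eta\equiv\grav$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Choose a smooth periodic $V_0(x_1)$ with $V_0'>-1$ everywhere and $V_0'=2$ on an interval $I$. The Burgers equation $\partial_sV+V\partial_1V=0$ has a smooth solution with this initial value for $0\le s\le1$. Let $\sigma(x_1,s)$ be transported by $V$, starting from a nonzero $0\le\sigma_0\in C_c^\infty(I)$. Then $\int\sigma(\cdot,s)=(1+2s)\int\sigma_0$.

For $L>\max(1,1/T)$ take $\rho_0=r(2m_*,z)$ and $v_0=(LV_0,0)$, and suppose that a weak solution exists. Put $V^L(x_1,t)=LV(x_1,Lt)$ and
\[
\mathcal E_L=\int\Bigl(\frac12\rho\,|v-(V^L,0)|^2+\Pi+\grav z\rho\Bigr).
\]
Test \eqref{mom} with $(V^L,0)$ and \eqref{mass} with $\frac12(V^L)^2$. Neither function depends on $z$, so $w$ does not appear. Together with \eqref{energy}, this gives for almost every $t<1/L$
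\[
\mathcal E_L(t)+\int_0^t\!\!\int\mathcal Q\le C-\int_0^t\!\!\int\bigl(\rho(v_1-V^L)^2+P-\rho\,\partial_1v_1\bigr)\partial_1V^L ,
\]
with $C$ independent of $L$. Since $\mathcal Q\ge\rho|\partial_1v_1|^2$, we get $\mathcal E_L(t)\le C+CL\int_0^t\mathcal E_L+CL^2t$. Hence $\mathcal E_L\le CL$ on $(0,1/L)$.

Testing \eqref{mass} with $\sigma(x_1,Lt)$ now yields
\[
\int m\,\sigma(x_1,Lt)-2m_*\int\sigma_0=\int_0^t\!\!\int\rho\,(v_1-V^L)\,\partial_1\sigma=O(L^{-1/2}).
\]
By Lemma \ref{lm:wall}, the left side is at least $\frac12m_*\int\sigma_0$ for almost every $t\in(\frac3{4L},\frac1L)$. This is a contradiction for large $L$.
\end{proof}

\subsection{Steepening of the density for $1<\gamma<2$}

Now $\nu>1$. For $z>0$, the function $r(\cdot,z)$ is $C^1$ on $[0,\infty)$. For $m>0$, its derivative $r_m(m,\cdot)$ is the probability density on $(0,1)$ proportional to $(\xi-\grav z)_+^{\nu-1}$.

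Consider a weak solution that does not depend on $x_2$. We write $x$ for $x_1\in\mathbb T=\mathbb R/\mathbb Z$, and $\rho(z)$, $v_1(z)$ for the values at height $z$.

\subsubsection{Consequences of the regularity}

Since $\sqrt m$ is the norm of $\sqrt\rho$ in $L^2(0,1)$, we have $\sqrt m\in L^\infty(0,T;H^1(\mathbb T))$. In particular $m$ is bounded. By \eqref{grad}, $q=\rho v_1$ satisfies
\[
\dx q=\rho\,\dx v_1+v_1\,r_m\,\dx m\in L^1(Q_T).
\]
By \eqref{mass}, $\dt m=-\overline{\dx q}$. Thus $m\in W^{1,1}(\mathbb T\times(0,T))$, its initial trace is $m_0=\overline{\rho_0}$, and $\dt\rho=r_m\dt m$. Using \eqref{mass} again, we find
\begin{equation}\label{wform}
\begin{gathered}
(\rho w)(z)=\int_0^1\kappa(m,z,z')\,\dx q(z')\,dz',\\
\kappa(m,z,z')=\int_0^zr_m(m,z'')\,dz''-\mathbf 1_{\{z'<z\}} .
\end{gathered}
\end{equation}
The next lemma justifies integration by parts across the vacuum.

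\begin{lm}\label{lm:ibp}
For almost every $t$, and $z,z'$ outside a null set, the following holds. Let $\beta\in C^1(\mathbb R)$ be bounded and Lipschitz. Let $K\in C^1([0,\infty))$ satisfy $|K|\le C\min(r(\cdot,z),r(\cdot,z'))$ and $|K'|\le Cr_m(\cdot,z')$. Then $Z=K(m)\,v_1(z')\,\beta(v_1(z))$ lies in $W^{1,1}(\mathbb T)$, and $\dx Z$ is given by the product rule.
\end{lm}
\begin{proof}
Let $\rho_-=\rho(\max(z,z'))$, the smaller of the two densities, and let $O=\{\rho_->0\}$. This set is open, and both velocities lie in $H^1_{\rm loc}(O)$. The product rule holds on $O$, and the assumptions on $K$ give $\dx Z\in L^1(O)$. Outside $O$ we have $K(m)=0$, and $\dx K(m)=0$ almost everywhere.

Let $x_0$ be an endpoint of a component of $O$. Since $\sqrt{\rho_-}\in H^1$, we have $\rho_-\le C|x-x_0|$. Also $Z^2\le C\rho_-\,\rho(z')v_1(z')^2$, so $Z^2/|x-x_0|$ is integrable. The one-sided limit of $Z$ at $x_0$ exists, and it must therefore be zero. The lemma follows.
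\end{proof}

\begin{prop}\label{pr:flux}
For bounded $f=f(z)$ and almost every $t$,
\begin{equation}\label{flux}
\Bigl|\int\rho wf\Bigr|+\Bigl|\int\rho wv_1f\Bigr|\le C\sup|f|\,\bigl(\|\sqrt\rho\|_{L^2}+\|\sqrt\rho\,v_1\|_{L^2}\bigr)\|\sqrt\rho\,\dx v_1\|_{L^2},
\end{equation}
where $C$ is an absolute constant. If $b\in C^1([0,\infty))$ has $b'\in C_c((0,\infty))$, and $B(m,z)=\int_0^mb'(\mu)r_m(\mu,z)\,d\mu$, then $|B|\le\rho\sup|b'|$ and
\begin{equation}\label{renm}
\dt b(m)+\dx\overline{Bv_1}=\overline{(B-b'(m)\rho)\,\dx v_1}.
\end{equation}
\end{prop}
\begin{proof}
Let $K(m,z,z')=\int_0^m\kappa(\mu,z,z')\,r_m(\mu,z')\,d\mu$. We claim that
\begin{equation}\label{kernel}
|\kappa|\,\rho(z')\le\min(\rho(z),\rho(z')),\qquad|K|\le\min(\rho(z),\rho(z')).
\end{equation}
For $z'>z$ this holds because $|\kappa|\le1$ and $\rho(z')\le\rho(z)$. For $z'<z$ and $m>0$,
\[
|\kappa|=\int_z^1r_m\,dz''=\frac{\rho(z)-\rho(1)}{\rho(0)-\rho(1)}\le\frac{\rho(z)}{\rho(0)}=\Bigl(1-\frac{\grav z}\xi\Bigr)_+^\nu .
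\]
The last expression is nondecreasing in $m$. Both quantities in \eqref{kernel} are therefore at most $\rho(z)\rho(z')/\rho(0)\le\rho(z)$, which proves the claim.

In \eqref{wform} we have $\kappa\,\dx q(z')=\kappa\rho(z')\dx v_1(z')+v_1(z')\,\dx K$. Multiply by $\beta(v_1(z))$ and integrate by parts, using Lemma \ref{lm:ibp}. By \eqref{kernel}, $|\int_{\mathbb T}\rho w\beta(v_1)(z)\,dx|$ is at most
\[
\int_0^1\!\!\int_{\mathbb T}\sqrt{\rho(z)\rho(z')}\,\Bigl(2|\dx v_1(z')||\beta(v_1(z))|+\sup|\beta'|\,|v_1(z')||\dx v_1(z)|\Bigr)dx\,dz' .
\]
Take first $\beta=1$, and then the scalar truncations $\beta=\Tk$ with $k\to\infty$. The Cauchy--Schwarz inequality gives \eqref{flux}.

Finally, $\dt b(m)=-\overline{b'(m)\rho\,\dx v_1+v_1\dx B}$. Lemma \ref{lm:ibp} with $z'=z$ and $\beta=1$ turns this into \eqref{renm}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:B}(c)}

\textbf{Step 1: the data.} Fix $m_*<\lambda_1<\lambda_2$. Since $\nu\ne1$, the probability densities $r_m(\lambda_1,\cdot)$ and $r_m(\lambda_2,\cdot)$ are different. So there is $U\in C_c^\infty((0,1))$ such that the continuous function
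\[
c(\lambda)=\int_0^1r_m(\lambda,z)U(z)\,dz
\]
takes different values $c_i=c(\lambda_i)$, $i=1,2$. Put $s_*=1/(2|c_2-c_1|)$.

Choose a smooth $1$-periodic function $\mathsf m>m_*$, with $\mathsf m\ge\lambda_2+1$ on $[-\frac18,\frac18]$ and $\mathsf m\le\lambda_1$ on $[\frac38,\frac58]$. For an integer $N>s_*/T$, take
\[
m_0(x)=\mathsf m(Nx),\qquad\rho_0=r(m_0,z),\qquad v_0=(U(z),0).
\]
These data are regular, and their mass and energy do not depend on $N$. Suppose that they have a weak solution independent of $x_2$, and put $t_*=s_*/N$. All constants below are independent of $N$. The energy inequality gives
\begin{equation}\label{small}
\int_0^{t_*}\bigl(\|\sqrt\rho\,\dx v_1\|_{L^2}+\|\sqrt\rho\,\dz v\|_{L^2}\bigr)dt\le CN^{-1/2}.
\end{equation}
In particular, the right side of \eqref{renm} is $O(N^{-1/2})$ in $L^1(\mathbb T\times(0,t_*))$ for each fixed $b$.

\textbf{Step 2: the shear persists.} Let $E(m)=\int_0^1(\Pi(r)+\grav zr)\,dz$. Choose $b\in C_c^1((0,\infty))$ with $0\le b\le E$ and $b=E$ on the range of $\mathsf m$. By \eqref{renm}, for $t\le t_*$,
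\[
\int_{\mathbb T}E(m)\ge\int_{\mathbb T}b(m)\ge\int_{\mathbb T}E(m_0)-CN^{-1/2}.
\]
The energy inequality then gives $\int\rho|v|^2\le\int\rho_0U^2+CN^{-1/2}$.

Next test \eqref{mom} with $(U,0)$ and \eqref{mass} with $U^2$. By \eqref{flux} and \eqref{small}, both $\int\rho v_1U$ and $\int\rho U^2$ equal $\int\rho_0U^2+O(N^{-1/2})$. Expanding the square, we conclude that
\begin{equation}\label{shear}
\int\rho\,(v_1-U)^2\le CN^{-1/2}\qquad\text{for almost every }t<t_* .
\end{equation}

\textbf{Step 3: two level sets travel at different speeds.} Let $\varphi\ge0$ be smooth and $1$-periodic, with mean $1$ and support in $[-\frac18,\frac18]+\mathbb Z$. Fix $0<\eta<\min(1,\lambda_2-\lambda_1)$ so small that
\[
s_*\sup|\varphi'|\,|c(\lambda)-c_i|\le\tfrac14\qquad\text{for }\lambda\in[\lambda_i,\lambda_i+\eta],\ i=1,2 .
\]
Let $b_i$ be smooth and nondecreasing, equal to $0$ below $\lambda_i$ and to $1$ above $\lambda_i+\eta$. Then $b_2\le b_1$. The associated functions $B_i$ satisfy
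\[
\overline{B_iv_1}-c_ib_i(m)=\overline{B_i(v_1-U)}+\int_0^mb_i'(\lambda)\bigl(c(\lambda)-c_i\bigr)d\lambda .
\]
By \eqref{shear}, the first term on the right is $O(N^{-1/4})$ in $L^1(\mathbb T)$. Define
\[
\varphi_1=\varphi\bigl(N(x-c_1t)-\tfrac12\bigr),\qquad\varphi_2=\varphi\bigl(N(x-c_2t)\bigr),\qquad J_i(t)=\int_{\mathbb T}b_i(m)\varphi_i\,dx .
\]
Testing \eqref{renm} with $\varphi_i$, and using $Nt_*=s_*$, gives
\[
|J_i(t_*)-J_i(0)|\le\tfrac14+CN^{-1/4}.
\]
By the choice of $\mathsf m$, we have $J_1(0)=0$ and $J_2(0)=1$. By the choice of $s_*$, the functions $\varphi_1$ and $\varphi_2$ coincide at $t=t_*$. Therefore
\[
\tfrac34-CN^{-1/4}\le J_2(t_*)\le J_1(t_*)\le\tfrac14+CN^{-1/4},
\]
which is false for large $N$. This proves the first assertion.

\textbf{Step 4: smooth solutions.} A smooth solution with positive density satisfies the energy equality, because $\nh P=\rho\nh\xi$ and $\xi=\Pi'(\rho)+\grav z$. It is therefore a weak solution. It remains to show that it inherits the symmetry of the data.

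Let $\dot m=\partial_2m$ and $\dot v=\partial_2v$, which vanish at $t=0$. Differentiating $\dt m+\overline{r_mv}\cdot\nh m+\overline{\rho\dvh v}=0$ in $x_2$ and testing with $\dot m$ gives
\[
\frac d{dt}|\dot m|_{L^2}^2\le C|\dot m|_{L^2}\bigl(|\dot m|_{L^2}+\|\dot v\|_{H^1}\bigr).
\]
Formula \eqref{wform} holds with $\dvh(\rho v)$ in place of $\dx q$. So $\partial_2w$ is linear in $\dot m$, $\nh\dot m$ and vertical integrals of $\dot v$ and $\nh\dot v$, with smooth coefficients. Differentiate the momentum equation in $x_2$, test with $\dot v$, and integrate by parts every term containing $\nh\dot m$. With Korn's inequality on $\Omega_h$, this gives
\[
\frac d{dt}\|\sqrt\rho\,\dot v\|_{L^2}^2+c\|\nabla\dot v\|_{L^2}^2\le C\bigl(|\dot m|_{L^2}+\|\dot v\|_{L^2}\bigr)\|\dot v\|_{H^1}.
\]
Here the constants depend on the solution. By Gr\"onwall's inequality, $\dot m=0$ and $\dot v=0$. The solution is thus independent of $x_2$, which Step 3 has excluded. This completes the proof of Theorem \ref{thm:B}. \qed

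\end{document}
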